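\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fN}{\mathfrak N}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Closed aspherical manifolds without the $R_\infty$ property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a closed aspherical smooth $4$-manifold whose fundamental group contains a non-abelian free group and which has a periodic diffeomorphism with Reidemeister number $1$. Hence in every dimension $n\geq4$ there is a closed aspherical manifold whose fundamental group is non-amenable and does not have the $R_\infty$ property. We first find a finitely presented group in which a coset of a finite index subgroup is a single conjugacy class, and which carries a suitable partial order. The order allows us to replace this group by one with a finite aspherical presentation. The manifold is then obtained from the reflection group trick followed by surgeries along tori.
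\end{abstract}

\section{Introduction}

Let $\alpha$ be an automorphism of a group $G$. The orbits of the action $z\cdot x=zx\alpha(z)^{-1}$ of $G$ on itself are the twisted conjugacy classes of $\alpha$, and their number is the Reidemeister number $R(\alpha)$. The group has the $R_\infty$ property if $R(\alpha)=\infty$ for every $\alpha$.

These notions come from fixed point theory. If $\alpha$ is induced by a homeomorphism $f$ of a manifold, then $R(f)=R(\alpha)$ counts the lifts of $f$ to the universal cover up to conjugation by deck transformations. A basic problem is therefore to determine which manifolds have a fundamental group with the $R_\infty$ property (see \cite{GSW}). The central case is that of closed aspherical manifolds, where $\alpha$ determines $f$ up to homotopy.

Fel'shtyn and Hill \cite{FH} conjectured that exponential growth forces $R(\alpha)=\infty$. There are polycyclic counterexamples \cite{GW}, but away from solvable groups the property has been established again and again. It holds for non-elementary hyperbolic groups \cite{F,LL}, irreducible lattices in semisimple Lie groups \cite{MS}, finitely generated groups with infinitely many ends \cite{IMSW}, geometric $3$-manifold groups that are not virtually solvable \cite{GSW}, and the pure braid groups $P_n$, $n\geq3$ \cite{DGO}. We refer to \cite{DLS} for a recent account. Osin's groups with two conjugacy classes \cite{O} do not have the property, but they are not finitely presented. As far as we know, every group in the literature that has a finite classifying space and lacks the $R_\infty$ property is virtually solvable.

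Our aim is to show that this pattern fails, even for closed aspherical $4$-manifolds (Theorem~\ref{main}). We use the following reformulation. Suppose that $\varepsilon\colon G\to\Z/m$ sends $s$ to a generator and that the coset $\ker(\varepsilon)s$ is a single conjugacy class. For $x\in\ker\varepsilon$ we can write $xs=zsz^{-1}$, and after multiplying $z$ by a power of $s$ we have $z\in\ker\varepsilon$. So conjugation by $s$ has Reidemeister number $1$ on $\ker\varepsilon$. The difficulty is that finitely many cells must produce infinitely many conjugacies without producing any higher homotopy. We deal with this by partially ordering the cells of a covering space. Each group of cells can be attached to an \emph{arbitrary} aspherical space, and every loop can be pushed upwards to a place where a fixed finite device acts on it.

Several ingredients are adapted from earlier work. We use Higman's rope trick \cite{H} and a one-sided form of the Rips construction \cite{R}. The device just mentioned is inspired by $S$-machines, in particular by Sapir's aspherical Higman embedding \cite{S} and by the noise letters of Wagner \cite{W}. The manifold comes from Davis' reflection group trick \cite{D,DJW}. Making generators redundant by torus surgeries in products of surfaces is familiar from $4$-manifold topology \cite{FPS}, and we control these surgeries with a theorem of Clay, Mangahas and Margalit \cite{CMM}.

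In the next section we construct the group $Q$ that indexes the cells. In Section~\ref{sec:complex} we obtain a finite aspherical $2$-complex with the required coset. In the last section we build a closed aspherical $4$-manifold whose fundamental group is a quotient of that of the $2$-complex.

\section{An auxiliary group and its positive monoid}

A space is called aspherical if all its components are. A \emph{free family} in a group is a family that is a basis of a free subgroup. We use freely that a graph of aspherical spaces with $\pi_1$-injective edge maps is aspherical.

\begin{lem}\label{hnn}
Let $Z$ be a connected aspherical complex and $(g_j)$ any family in $\pi_1(Z)$. Let $(\alpha_j)$ and $(\beta_j)$ be free families in a free group $\Phi$. Add to $Z$ circles for a basis of $\Phi$, one more circle $c$, and $2$-cells for the relations $g_j=c^{-1}\alpha_jc\beta_j$. The result is aspherical, and its fundamental group is an HNN extension of $\pi_1(Z)*\Phi$.
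\end{lem}

\begin{proof}
The relations say that $c^{-1}\alpha_jc=g_j\beta_j^{-1}$. The right hand sides form a free family, as we see by killing $\pi_1(Z)$.
\end{proof}

In particular the lemma applies to the words $w_j(a,b,c)=c^{-1}\alpha_jc\alpha_j^{-1}$, where $\alpha_j=a^{-j}ba^j$.

\begin{lem}\label{G1}
There are a finitely presented group $G_1=N\rtimes\ang t$, a subgroup $B=\ang{\sigma,a,b,c}$ of $N$, an element $p\in N$ of infinite order and a $t$-invariant homomorphism $N\to\Z/2$, called parity, such that:
\begin{enumerate}
\item $N=\bigcup_kt^kBt^{-k}$ and $\ang{B,p}=B\times\ang p\subseteq tBt^{-1}$;
\item $\sigma$ is odd and has infinite order, and all odd elements are conjugate in $N$;
\item $B$ contains a non-abelian free group.
\end{enumerate}
\end{lem}

\begin{proof}
Call $B=\ang{\sigma,a,b,c\mid\mathcal R}$ admissible if it has a parity for which $\sigma$ is odd and $a,b,c$ are even, and all odd elements have infinite order. We enlarge such a group in three steps. All new generators are even, and we only use direct products, amalgams and HNN extensions. So $B$ embeds and odd elements still have infinite order.

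Fix words $e_1,\dots,e_r$ generating the even subgroup of the free group on $\sigma,a,b,c$. Let $D$ be free on $d_1,d_2$, and let $(T_u)$ be a computable free family in $D$ indexed by the words $u$ in the $e_i^{\pm1}$. Let $B'$ be the quotient of $(B\times\ang p)*D$ by the relations
\begin{equation}\label{Tu}
T_u^{-1}\sigma T_u=u\sigma .
\end{equation}
This is a multiple HNN extension of $B\times\ang p$ over infinite cyclic groups, amalgamated with $D$ over the free group on the stable letters.

The relators $u^{-1}T_u^{-1}(\sigma T_u\sigma^{-1})$ are words in the even elements $e_i$, $d_i$, $\sigma d_i\sigma^{-1}$. Let $\Phi$ be free on these symbols and let $\mathcal N$ be the normal closure of these words. By Higman's theorem \cite{H}, the double $\Phi*_{\mathcal N}\Phi$ embeds in a finitely presented group $E$. Let $\pi$ map the double to $B'$, in the obvious way on the first factor and trivially on the second. Put
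\[
B''=\ang{E\times B',\ h\mid h^{-1}yh=y\,\pi(y)\text{ for }y\in\Phi*_{\mathcal N}\Phi}.
\]
It suffices to impose the new relations for generators $y$. They imply \eqref{Tu}, because the elements of $\mathcal N$ lie in both factors.

Finally, use Lemma~\ref{hnn} to set all generators other than $\sigma$ equal to words $w_j$ in three new letters, which we rename $a,b,c$. We get an admissible group $\Psi(B)=\ang{\sigma,a,b,c\mid\mathcal R_0,\psi(\mathcal R)}$. Here $\mathcal R_0$ is finite, $\psi$ is a substitution fixing $\sigma$, and neither depends on $\mathcal R$.

Now take $\mathcal R=\bigcup_{k\geq0}\psi^k(\mathcal R_0)$. Then $B$ is the direct limit of the groups obtained from the free group by iterating $\Psi$, so it is admissible, and $\Psi(B)=B$. Thus $\psi$ is an injective endomorphism of $B$ which extends to an embedding of $B\times\ang p$, and the odd elements of $\psi(B)$ are conjugate to $\sigma$ in $B$. Let $G_1=\ang{B,t\mid t^{-1}xt=\psi(x)}$. It is presented by $\mathcal R_0$ and four more relations.
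\end{proof}

Let $I=\Z/5\times\Z/7=\Z/35$, and let $\rho$ be the translation $i\mapsto i+1$. Let $\Lambda\subset\Z^I$ be the lattice of $5\times7$ arrays with zero row and column sums. An element of $\Lambda$ is \emph{elementary} if it has entries $\pm1$ at the four corners of a rectangle and $0$ elsewhere. If $T\subset I$ and $|T|\leq3$, some row and some column miss $T$. The elementary arrays with a corner at their intersection give a basis of $\Lambda$, and the coordinates are the entries outside this row and column. Hence:
\begin{equation}\label{lattice}
\parbox{0.85\textwidth}{for $|T|\leq3$, each basis vector of $\Z^T$ is the restriction of an elementary array, and $\Lambda_T=\ker(\Lambda\to\Z^T)$ is generated by elementary arrays.}
\end{equation}
We write $x_i$ for $x\in G_1$ placed in coordinate $i$, and $t^\lambda=\prod t_i^{\lambda_i}$. Define
\[
Q=(N^I\rtimes\Lambda)\rtimes\ang\rho\ \subseteq\ G_1\wr\Z/35,\qquad s=\rho\sigma_0,\qquad P=\prod_{i\in I}p_i .
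\]
The total parity and the exponent of $\rho$ define $\varepsilon\colon Q\to\Z/2\times\Z/35=\Z/70$. The element $s$ has infinite order and $\varepsilon(s)=1$. Let $U$ be the finite set consisting of
\begin{itemize}
\item the \emph{coordinate letters} $(gp)_i$, where $g\in\{1,\sigma^{\pm1},a^{\pm1},b^{\pm1},c^{\pm1}\}$ and $i\in I$;
\item the letters $[\lambda,l]=t^\lambda p_l$, where $\lambda$ is elementary and $\lambda_l=0$.
\end{itemize}
It generates the group $N^I\rtimes\Lambda$, and conjugation by $\rho$ induces a permutation $u\mapsto\rho(u)$ of $U$.

\begin{lem}\label{Q}
The group $Q$ is finitely presented and $\varepsilon^{-1}(1)$ is a single conjugacy class. No non-empty product of elements of $U\cup\{\rho P\}\cup\{s^kP:k\in\Z\}$ is trivial.
\end{lem}

\begin{proof}
Take a finite presentation of $\Lambda\rtimes\ang\rho$ and a copy of $\sigma,a,b,c$ for each $i$, permuted by $\rho$. Let the $i$-th copy commute with $\Lambda_{\{i\}}$ and with the other copies. Impose on it the relations of $G_1$, with $t$ replaced by some $t^\lambda$ with $\lambda_i=1$. By \eqref{lattice}, all $\Lambda$-conjugates of different copies then commute, so this presents $Q$.

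We have $\Lambda\cong\Z[\zeta_{35}]$, and $1-\zeta_{35}$ is a unit. So an element of $\varepsilon^{-1}(1)$ can be conjugated into $\rho N^I$. It is then conjugate to $\rho x_0$ for some odd $x\in N$, and hence to $s$.

Each listed element has the form $\gamma x$ with $\gamma\in\Lambda\rtimes\ang\rho$ and $1\neq x\in(B\times\ang p)^I$, where every non-trivial coordinate of $x$ has positive $p$-exponent. In a product, move all the $\gamma$ to the left. Some coordinate becomes a non-empty product of elements $t^kyt^{-k}$, with $y\in B\times\ang p$ of positive $p$-exponent. For the largest $k$ that occurs, this product lies in $t^k(B\times\ang p)t^{-k}$ and has positive $p$-exponent there.
\end{proof}

\begin{prop}\label{monoid}
There is a finitely presented monoid $\cM$ with generating set $U$, whose relations hold in $Q$ and are permuted by $\rho$, with the following property. Every finite subset of $\cM$ has a common right multiple $\Pi$ which is fixed by $\rho$ and commutes with all coordinate letters.
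\end{prop}

\begin{proof}
We impose all relations valid in $Q$ between words of length at most a constant. The constant is chosen so large that the finitely many relations used below are included.

\emph{One coordinate.} Let $\cH$ be the monoid generated by letters $(gp)^{(k)}$ of level $k\in\Z$, which stand for $t^kgpt^{-k}$. Write $\pi_k=p^{(k)}$, and let $\cH_k$ be the submonoid generated by the letters of level $k$. The relations are the shifts of finitely many relations valid in $N$:
\begin{itemize}
\item $\pi_k$ commutes with the letters of levels $k$ and $k-1$;
\item $(gp)^{(k)}(g^{-1}p)^{(k)}=\pi_k^2$;
\item for each letter $x$ of level $k-1$, one relation expressing some $x\pi_k^n$ as a word of level $k$.
\end{itemize}
For $h\in\cH_k$ there is $h'\in\cH_k$ such that $hh'=h'h$ is a power of $\pi_k$. For $y\in\cH_{k-1}$ and large $n$ we have $y\pi_k^n=\pi_k^ny\in\cH_k$. It follows that, given $m$, some $\pi_k^n$ equals $\pi_{k-1}^mh=h\pi_{k-1}^m$ with $h\in\cH_k$.

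If $x\pi_{k-1}^m\in\cH_{k-1}$, then $x\pi_k^{n+n'}=(x\pi_{k-1}^m)\pi_k^{n'}h$ lies in $\cH_k$ for large $n'$, and likewise on the other side. By induction, for each letter $x$ of level at most $k$, both $x\pi_k^n$ and $\pi_k^nx$ lie in $\cH_k$ for large $n$. Then $x\pi_k^{2n}=\pi_k^nx\pi_k^n=\pi_k^{2n}x$. So for $k\geq1$ some power $z_k$ of $\pi_k$ commutes with all letters of levels $-k,\dots,k$, and each word in these letters has a power of $z_k$ as a right multiple. Let $\cC\subset\cH$ be generated by $\pi_0,z_1,z_2,\dots$. It is commutative, it commutes with $\cH_0$, and it contains a right multiple of every element of $\cH$.

\emph{All coordinates but one.} For $l\in I$, let $\cM_l\subset\cM$ be generated by the coordinate letters and the $[\lambda,l]$. The element $p_l$ is central in $\cM_l$, so we can invert it. There is a homomorphism
\[
\theta_l\colon\cH^{I\setminus\{l\}}\rtimes\Lambda_{\{l\}}\longrightarrow\cM_l[p_l^{-1}]
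\]
which sends an elementary $\lambda$ to $[\lambda,l]p_l^{-1}$ and the letters of level $0$ to the coordinate letters. Indeed, the source is a finitely presented monoid, by the argument of Lemma~\ref{Q} and \eqref{lattice} for $T=\{l,i,j\}$.

For $l'\neq l$, a letter of $\cH$ in a coordinate $i\neq l,l'$ is the conjugate of a letter of level $0$ by a multiple of an elementary $\lambda$ with $\lambda_l=\lambda_{l'}=0$. We have $[\lambda,l]p_{l'}=[\lambda,l']p_l$, and $p_l,p_{l'}$ commute with all the letters involved. So $\theta_l$ and $\theta_{l'}$ agree on such letters and on such $\lambda$, once both $p_l$ and $p_{l'}$ are inverted.

\emph{All coordinates.} Let $S$ be the support of an elementary array $\lambda$, or let $|S|\leq1$ and $\lambda=0$. Let $\cM^S$ be the centraliser of $\{p_l:l\notin S\}$ in $\cM$, and let $\overline{\cM}{}^S$ be obtained from it by inverting these elements. We define
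\[
\Theta_S\colon(\cH^S\rtimes\Z\lambda)\times\cC^{I\setminus S}\longrightarrow\overline{\cM}{}^S
\]
as follows. On the first factor use any $\theta_l$ with $l\notin S$. On the $j$-th copy of $\cC$ use any $\theta_l$ with $l\notin S\cup\{j\}$. The values lie in $\overline{\cM}{}^S$ because $\cC$ commutes with $\pi_0$, and we have just seen that they do not depend on $l$. Any two factors have commuting images, since one $l$ serves for both.

Let $\cZ\subset\cM^\emptyset$ be the preimage of $\Theta_\emptyset(\cC^I)$. It is a $\rho$-invariant submonoid containing all $p_i$. Since we may always choose $l\notin S$, we obtain:
\begin{equation}\label{transfer}
\text{for $y\in\cZ$ and large $n$, the image of $yP^n$ in $\overline{\cM}{}^S$ lies in $\Theta_S(\cC^I)$.}
\end{equation}
Conversely, an element of $\cM^S$ with image in $\Theta_S(\cC^I)$ lies in $\cZ$ after multiplication by suitable $p_l$.

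Let $u\in U$ and $y\in\cZ$. Take $S=\{i\}$ if $u=(gp)_i$, and take $S$ to be the support of $\lambda$ if $u=[\lambda,l]$. Then $uyP^n$ has image $\Theta_S(x)$ for some $x$, and $x$ has a right multiple in $\cC^I$. So $uy$ has a right multiple in $\cZ$. By induction on length, so has every element of $\cM$.

Finally, given $y_1,\dots,y_r\in\cZ$, put $\Pi=P^n\prod_{j,k}\rho^k(y_j)$, with $0\leq k<35$. For large $n$ this does not depend on the order of the factors. So it is fixed by $\rho$ and is a right multiple of each $y_j$. By \eqref{transfer} with $|S|=1$, it commutes with the coordinate letters when $n$ is large.
\end{proof}

\section{An aspherical $2$-complex}\label{sec:complex}

Put $\Sigma=U\cup\{\rho\}$. From now on $P$ also denotes the word $\prod p_i$, and $s$ also denotes the word $p_1^{-1}\rho\,(\sigma p)_0$, which represents $s$ in $Q$. Let $f_1,f_2,f_3$ be new letters, and write $f_4,f_5,f_6$ for their inverses. We begin with finitely many relations that make $fs$ conjugate to $s$ for every word $f$ in these letters.

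Let $\Phi$ be free on \emph{quiet} letters $d_1,d_2,c_1,\dots,c_6$ and \emph{noisy} letters $x_{ik}$, where $1\leq i\leq6$ and $1\leq k\leq4$. Let $\mathcal A$ consist of the noisy letters, the quiet letters and the inverses of the quiet letters. Let $J$ be free on letters $\theta_z$, $z\in\mathcal A$, and fix an embedding $\nu\colon J\to\ang{d_1,d_2}$. Let $J$ act on $\Phi*\ang e$ by fixing the quiet letters and by
\[
j(x_{ik})=\nu(j)^{-1}x_{ik},\qquad\theta_z(e)=z^{-1}e .
\]
Define $\kappa(j)\in\Phi$ by $j(e)=\kappa(j)e$.

\begin{lem}\label{reader}
Every product $u$ of elements of $\mathcal A$ equals $\kappa(j)$ for some $j\in J$.
\end{lem}

\begin{proof}
Let $u=u'z$ and apply $\theta_z$ to $ue$. If $z$ is noisy we get $\theta_z(u')\nu(\theta_z)^{-1}e$, which has fewer noisy letters. If $z$ is quiet we get $\theta_z(u')e$, which has the same number of noisy letters and a shorter final quiet segment. So $ue$ lies in the orbit of $e$.
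\end{proof}

Let $D$ be free on $d_1',d_2',y_1,y_2$, and let $\nu'\colon J\to\ang{d_1',d_2'}$ be a copy of $\nu$. Let $J$ act on $D$ by fixing the $d_k'$ and by $j(y_k)=y_k\nu'(j)$. Put $T_j=j(y_1y_2)$. Let $\hat D$ be a second copy of $D$. We let $J$ act on $\Phi*D*\hat D$ by the same formulas, with the one exception
\[
j(\hat y_1)=\kappa(j)\,\hat y_1\,\hat\nu'(j).
\]
The $T_j$ form a free family, since the letters $y_2$ do not cancel in a reduced product of them. Similarly $(j(x_{i1}x_{i2}))_j$ and $(j(x_{i3}x_{i4}))_j$ are free families.

We also need three tori, which play a role only in the next section. For $k=1,2,3$ take three commuting letters $\gamma_k,\gamma_k',\gamma_k''$ and set one of $\gamma_k,\gamma_k''$ equal to $1$. This leaves two generators and one commutator relation. Everything in this section holds for all eight choices.

Let $g_1,\dots,g_m$ be the following words:
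\begin{enumerate}
\item[(a)] the relators of a finite presentation of $Q$ on $\Sigma$ which includes $\rho^{35}$, the words $\rho(u)^{-1}\rho u\rho^{-1}$ for $u\in U$, and $h^{-1}h'$ for each defining relation $h=h'$ of $\cM$;
\item[(b)] the words $u^{-1}f_iu$, for $u\in U\cup\{\rho P\}$ and $i\leq3$;
\item[(c)] the words $P^{-1}yP$, for $y$ a basis letter of $\Phi$, $D$ or $J$;
\item[(d)] the nine words $\gamma_k,\gamma_k',\gamma_k''$.
\end{enumerate}
Let $K$ be generated by $\Sigma$, $f_1,f_2,f_3$, the bases of $\Phi,D,J$ and the three tori, subject to
\begin{align*}
\text{(R1)}\quad&\theta_zy\theta_z^{-1}=\theta_z(y)&&(z\in\mathcal A,\ y\text{ a basis letter of }\Phi*D*\hat D),\\
\text{(R2)}\quad&f_i=c_i^{-1}x_{i1}x_{i2}c_ix_{i3}x_{i4}&&(1\leq i\leq6),\\
\text{(R3)}\quad&\hat y_1\hat y_2=y_1y_2,\\
\text{(R4)}\quad&g_j=w_j(f_1,f_2,f_3)&&(1\leq j\leq m).
\end{align*}
In these relations $\hat y$ is an abbreviation for $sys^{-1}$. Let $X$ be the presentation complex. Killing all generators outside $\Sigma$ gives a surjection $K\to Q$, and we again write $\varepsilon$ for the composite $K\to\Z/70$.

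\begin{prop}\label{coset}
The coset $\varepsilon^{-1}(1)$ is a single conjugacy class of $K$.
\end{prop}

\begin{proof}
Let $F=\ang{f_1,f_2,f_3}\leq K$. By (b), $h^{-1}Fh\subseteq F$ for every positive word $h$ in $U$. Together with (a), this shows that the coset $hF$ depends only on the element of $\cM$ represented by $h$. Moreover $hFh^{-1}$ grows when $h$ is replaced by a right multiple. By Proposition~\ref{monoid}, $N_F=\bigcup_hhFh^{-1}$ is a subgroup. It is normalised by each $u\in U$, since the right multiples of $u$ are cofinal.

We have $\rho^{-1}F\rho\subseteq PFP^{-1}\subseteq N_F$, and hence $\rho^{-1}\rho(u)\rho\in uN_F$. So $\rho^{-1}N_F\rho\subseteq N_F$, with equality because $\rho^{35}\in F$. The generators outside $\Sigma$ lie in $N_F$. Thus $N_F$ is normal and $K/N_F=Q$.

By Lemma~\ref{Q}, an element of the coset is conjugate to $ns$ with $n\in N_F$. Choose $\Pi$ as in Proposition~\ref{monoid} with $n\in\Pi F\Pi^{-1}$. Then $\Pi^{-1}\rho\Pi\in F\rho$, and $\Pi^{-1}u\Pi\in uF$ for each coordinate letter $u$. Therefore
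\[
\Pi^{-1}ns\Pi\ \in\ F\,p_1^{-1}F\rho\,(\sigma p)_0F\ \subseteq\ FsF .
\]
So our element is conjugate to $fs$ for some $f\in F$. By (R2) and Lemma~\ref{reader}, $f=\kappa(j)$ for some $j$. Conjugating (R3) by $j$ gives $\kappa(j)\,sT_js^{-1}=T_j$, that is, $fs=T_jsT_j^{-1}$.
\end{proof}

Let $\tilde X$ be the cover of $X$ with deck group $Q$; its vertex set is $Q$. We divide its cells into \emph{blocks}:
\begin{itemize}
\item $\Gamma$ consists of the vertices and the $\Sigma$-edges;
\item $\mathsf T_q$ consists of the three tori at $q$;
\item $\mathsf F_q$ consists of the loops $f_1,f_2,f_3$ at $q$ and the cells (R4) whose word $w_j$ is read at $q$;
\item $\mathsf E_{q\ang s}$ consists of the loops of $\Phi,D,J$ and the cells (R1)--(R3) based at points of the coset $q\ang s$.
\end{itemize}
We put $\Gamma$ below all other blocks and require
\[
\mathsf F_q<\mathsf F_{qu}\ \ (u\in U\cup\{\rho P\}),\qquad
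\mathsf F_q<\mathsf E_{q\ang s}<\mathsf F_{qP},\qquad
\mathsf F_q<\mathsf T_{qP}<\mathsf F_{qP}.
\]
By Lemma~\ref{Q}, this generates a $Q$-invariant partial order. Each cell is attached to its own block and to lower blocks. By Proposition~\ref{monoid}, each element of $N^I\rtimes\Lambda$ has the form $h'h^{-1}$ with $h,h'$ positive words. Right multiplication by a positive power of $\rho P$ moves any element of $Q$ into this subgroup. It follows that
\begin{equation}\label{cofinal}
\text{every finite set of blocks lies below some $\mathsf T_q$.}
\end{equation}

By a \emph{truncated block} we mean one of the following: a block $\mathsf T_q$; the three loops of $\mathsf F_q$ with some of its $2$-cells; or the cells of $\mathsf E_{q\ang s}$ based at $q,qs,\dots,qs^{n-1}$, together with the $D$-loops at $qs^n$.

\begin{lem}\label{blocks}
Let $Z$ be any aspherical complex which contains $\Gamma$ and the lower edges to which a given truncated block is attached. Then attaching the truncated block to $Z$ gives an aspherical complex.
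\end{lem}

\begin{proof}
We may assume that $Z$ is connected. For $\mathsf T_q$ we take a wedge with tori, and for $\mathsf F_q$ we apply Lemma~\ref{hnn}.

In the third case, use the paths $s^i$ to move all loops to $q$, and let $\Phi_i,D_i,J_i$ be the copies coming from $qs^i$. Let $Z_0$ be $Z$ with the loops of $D_0$. Obtain $Z_{i+1}$ from $Z_i$ by adding the loops of $\Phi_i,J_i,D_{i+1}$ and the cells based at $qs^i$; here $D_{i+1}$ plays the role of $\hat D$. Let $A_i$ be the quotient of $\pi_1(Z_i)$ obtained by killing $\pi_1(Z)$ and $\Phi_0,\dots,\Phi_{i-1}$. We show by induction that $Z_i$ is aspherical and that $D_i$ embeds in $A_i$.

Pass to the cover of $Z_{i+1}$ with deck group $J_i$. The lifted cells (R1) form a tree of mapping cylinders, homotopy equivalent to a single rose for $\Phi_i*D_i*D_{i+1}$. So up to homotopy the cover is built in three steps.

First, copies of $Z_i$, one for each $j\in J$, are glued along $D_i$ by the automorphisms $j$. This is aspherical because $D_i$ embeds. Second, we add $\Phi_i$ and the lifts of (R2). They set old elements equal to $c_k^{-1}j(x_{k1}x_{k2})c_kj(x_{k3}x_{k4})$, so this is an HNN extension as in Lemma~\ref{hnn}, with the six stable letters $c_k$. Third, we add $D_{i+1}$ and the cells $\hat T_j=\kappa(j)^{-1}T_j$. The left hand sides form a free family. So do the right hand sides: killing $\Phi_i$ and passing to $A_i$ in each copy sends them to the $T_j$, in an amalgam of copies of $A_i$ over $D_i$. Hence the third step is an amalgam over a free group, and $Z_{i+1}$ is aspherical.

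The same description, with $A_i$ in place of $\pi_1(Z_i)$ and without the second step, shows that $D_{i+1}$ embeds in $A_{i+1}$.
\end{proof}

\begin{thm}\label{complex}
The finite $2$-complex $X$ is aspherical. Its $70$-fold cyclic cover has a deck transformation with Reidemeister number $1$, and the fundamental group of this cover contains a non-abelian free group.
\end{thm}

\begin{proof}
A finite subcomplex of $\tilde X$ lies in a subcomplex made of $\Gamma$ and finitely many truncated blocks. Indeed, enlarging its parts in the blocks $\mathsf E$ requires more loops $f_i$, but no more cells (R4). Attach these truncated blocks in increasing order and apply Lemma~\ref{blocks}. The other statements follow from Proposition~\ref{coset} and the surjection $K\to Q$.
\end{proof}

\section{A closed aspherical manifold without the $R_\infty$ property}

The reflection group trick embeds $K$ in the group of a closed aspherical manifold, but it introduces new generators and with them new conjugacy classes. We will make all new generators redundant by surgery.

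\subsection{Cube complexes and fillings}

We use the following theorem \cite[Theorem~1.6]{CMM}. See also \cite{B} for another proof and for the fact that the constant depends only on $\theta$.

\begin{thm}\label{spin}
Let a group act on a family of metric spaces, compatibly with subsets $\pi_E(E')\subset E$ given for $E'\neq E$. Put $d_E(E',E'')=\operatorname{diam}(\pi_E(E')\cup\pi_E(E''))$. Suppose that $\operatorname{diam}\pi_E(E')\leq\theta$, that $d_E(E',E'')>\theta$ implies $d_{E'}(E,E'')\leq\theta$, and that for given $E',E''$ only finitely many $E$ satisfy $d_E(E',E'')>\theta$. There is $n_0=n_0(\theta)$ with the following property. If $(G_E)$ is an equivariant family of subgroups of the stabilisers, and $d_E(E',gE')\geq n_0$ for all $1\neq g\in G_E$ and $E'\neq E$, then the group generated by the $G_E$ is the free product of the $G_E$ over a set of representatives of its orbits.
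\end{thm}

For a cube complex $C$, let $C^\circ$ be obtained by removing small open cones around the vertices, and let $\partial C^\circ$ be the union of the vertex links. By a \emph{torus in $C$} we mean a local isometry to $C$ from a product $\mu\times\ell\times\ell'$ of three subdivided circles. A family of tori is \emph{isolated} if, at each vertex of each torus, the two $\mu$-directions
\begin{itemize}
\item have no common neighbours in the link of $C$ besides the other four directions of that torus, and
\item are not opposite directions at any other vertex of a torus of the family.
\end{itemize}

\begin{lem}\label{fill}
Let $C$ be a finite cube complex with flag links, let $Z$ be an aspherical complex, and form $Z^+=Z\cup C^\circ$ using any map $\partial C^\circ\to Z$. Then $Z^+$ is aspherical. It remains aspherical if we attach $D^2\times T^2$ along each torus of an isolated family so as to kill $\ell\mu^{-n}$, where $n\geq n_0(3)$.
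\end{lem}

Here a torus is mapped to $Z^+$ by filling in its vertex links in the aspherical space $Z$.

\begin{proof}
The first statement is the argument of the reflection group trick. We may assume that $Z^+$ is connected and, after splitting and identifying vertices, that the vertices of $C$ correspond to the components of $Z$. Then $Z^+$ realises a complex of groups over $C$ in which only vertex groups are non-trivial. Covers of flag complexes are flag, so it is non-positively curved. Hence it is developable, with development a CAT(0) cube complex $\mathcal X$ \cite[III.$\mathcal C$.4.17]{BH}. We obtain $\mathcal X$ from the universal cover of $Z^+$ by collapsing disjoint contractible subcomplexes. So $Z^+$ is aspherical.

The tori lift to convex flats $E\subset\mathcal X$. Edge stabilisers are trivial and the family is isolated, so the stabiliser of $E$ is the group $\Z^3$ of its torus. The hyperplanes dual to the $\mu$-edges of $E$ cut $\mathcal X$ into slabs indexed by $\Z$. Let $\pi_E(E')\subset\Z$ be the set of slabs containing a vertex of $E'$.

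Let $h,h'$ be consecutive hyperplanes of this sequence. The intersection of their carriers is connected. By the condition on common neighbours, it is therefore a plane in $E$. By Helly's property, a convex subcomplex crossed by $h$ and $h'$ meets this plane, and so contains two consecutive $\mu$-edges of $E$. Consequently no other flat is crossed by both $h$ and $h'$, and a hyperplane that crosses both must cross $E$.

We can now check the hypotheses of Theorem~\ref{spin} with $\theta=3$. We have $\operatorname{diam}\pi_E(E')\leq1$. If $d_E(E',E'')>3$, then two consecutive $\mu$-hyperplanes $h,h'$ of $E$ separate $E'$ from $E''$. They determine $E$, which gives the finiteness condition. If also $d_{E'}(E,E'')>3$, then two consecutive $\mu$-hyperplanes of $E'$ separate $E$ from $E''$. Each of them crosses $h$, since $E\cup E'\cup E''$ meets all four quadrants. So $h$ crosses $E'$, which is absurd.

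The element $\ell\mu^{-n}$ shifts the slabs by at least $n$. So the normal closure $N'$ of these elements is free, with one basis element for each $N'$-orbit of flats. As $N'$ is free, it meets each $\Z^3$ only in $\ang{\ell\mu^{-n}}$. Up to homotopy, the universal cover of the filled space is therefore a $K(N',1)$ with discs attached along a basis. It is contractible.
\end{proof}

A \emph{coloured complex} is a complex of simplices whose vertices have colours in $\{0,1,2,3\}$, distinct on each simplex. Different simplices are allowed to have the same vertices. Let $V=(\Z/2)^4$ be the group of sets of colours, and let $V_\sigma$ be the subgroup spanned by the set $\col\sigma$ of colours of a simplex $\sigma$. For a coloured complex $L$, the cube complex $C(L)$ has vertex set $V$ and one cube for each simplex $\sigma$ and each coset of $V_\sigma$. Every vertex link is $L$.

Let $L'$ be a full subcomplex of a finite coloured complex $L''$, and let $A$ consist of the simplices disjoint from $L'$. We call $(L'',L')$ a \emph{thin pair} if $A$ is a flag simplicial complex and, for each $\sigma\in A$, the simplices $\sigma*\tau$ with $\tau\in L'$ are the faces of a single one $\sigma*\tau(\sigma)$, where $\tau(\sigma)$ may be empty and
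\begin{equation}\label{thin}
\col\tau(\sigma)=\bigcap_{x\text{ vertex of }\sigma}\col\tau(x).
\end{equation}

Suppose that some edges $xy$ of $A$ are marked as \emph{drilled}. We require that no two lie in a common simplex, and that the link of each is a $4$-cycle $x^-y^-x^+y^+$ with at most one vertex in $L'$. Let $L^-$ be obtained from $L''$ by deleting all simplices that contain a drilled edge. The pair $(L^-,L')$ is still thin. The octahedron $\{x,y\}*\{y^\pm\}*\{x^\pm\}$ gives a $3$-torus $\mu\times\ell\times\ell'$ in $C(L^-)$, with circles of lengths $4,2,2$.

\begin{lem}\label{collapse}
Attach $C(L^-)^\circ$ to an aspherical complex $Z$ along any map defined on $C(L')^\circ\cup\partial C(L^-)^\circ$. The result is homotopy equivalent to $Z\cup\hat C^\circ$, where $\hat C$ is a finite cube complex with flag links in which the drilled edges give an isolated family of tori.
\end{lem}

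\begin{proof}
The cubes outside $C(L')$ lie in products $[0,1]^\sigma\times[0,1]^{\tau(\sigma)}$ with $\sigma\in A$. Collapse the second factors, and let $\hat C$ be the resulting cube complex. Outside a regular neighbourhood of $C(L')^\circ\cup\partial C(L^-)^\circ$, and also on its frontier, the collapse has cubes as fibres. This gives the homotopy equivalence.

The simplices of $\partial\hat C^\circ$ are the pairs $(\sigma,v+V_{\tau(\sigma)})$. Cosets of coordinate subspaces which intersect pairwise have a common point. Together with \eqref{thin} and the fact that $A$ is flag, this shows that $\partial\hat C^\circ$ is a flag simplicial complex.

In the torus of $xy$, the collapse at most shortens one of $\ell,\ell'$ to length one. The vertices of the new torus are the cosets of $V_{\tau(xy)}$, and its links map injectively onto full subcomplexes. By \eqref{thin}, the two $\mu$-directions determine $xy$ and the vertex. The other opposite pairs consist of directions of equal colour. A common neighbour of the $\mu$-directions has the form $(z,v+V_{\tau(z)})$, where $z$ is in the link of $xy$ because $A$ is flag. The three cosets have a common point, so this neighbour is a direction of the torus.
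\end{proof}

\subsection{The construction}

Take three copies of $T^3\times[0,1]$, with fundamental groups $\ang{\gamma_k,\gamma_k',\gamma_k''}$, and form their boundary connected sum along the components $T^3\times\{1\}$. On this side attach orientable $1$-handles for the other generators of $K$, and $2$-handles for (R1)--(R4). Let $W$ be the result and $Y$ its new boundary component. Then $\pi_1(Y)\to\pi_1(W)$ is onto.

Put $i(1)=0$ and $i(2)=i(3)=2$. For $v\in V$, fill the $k$-th component $T^3\times\{0\}$ with $D^2\times T^2$, killing $\gamma_k$ if $i(k)\in v$ and $\gamma_k''$ otherwise. We get sixteen manifolds $W_v$ with boundary $Y$. Each is homotopy equivalent to one of the versions $X_v$ of $X$. From now on $K=\pi_1(W_\emptyset)$.

Let $f$ be the map from $Y$ to the version of $X$ with three $3$-tori, onto which $W$ retracts. We also write $f$ for its lift to the $Q$-cover $\tilde Y$, and we use the same names for blocks.

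Let $\fB$ be the join of two paths
\[
(a',m_1,a,m_2)\qquad\text{and}\qquad(n_1,b'',n_2,b',n_3,b,n_4),
\]
coloured $0,1,0,1$ and $3,2,3,2,3,2,3$. Let $\Omega$ be a $3$-ball containing $\fB$ whose boundary meets $\fB$ exactly in $a,a',b,b',b''$. Map $\Omega$ to $Y$ injectively, except that $a'$ is identified with $a$, and $b',b''$ with $b$. We do this so that the paths in $\Omega$ from $a$ to $a'$, from $b$ to $b'$ and from $b$ to $b''$ become loops representing $\gamma_1,\gamma_2,\gamma_3$ in $W$.

Choose a closed disc $\delta\subset\partial\Omega$ away from $\fB$, and call $\omega=\partial\Omega\setminus\delta$ the \emph{window}. Attach along $\delta$ a thin handlebody in $Y$ whose core loops represent $\Sigma$. After a homotopy, $f$ maps this handlebody into the $\Sigma$-edges, maps small neighbourhoods of $a',b',b''$ in $\Omega$ into the tori, and is constant on the rest of $\Omega$. Let $\Omega_q\subset\tilde Y$ be the lift that meets $\mathsf T_q$ under $f$, with window $\omega_q$ and disc $\delta_q$.

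\begin{lem}\label{regions}
There is a compact polyhedral fundamental domain in $\tilde Y$, with connected interior, whose translates $R_q$ have the following properties. We have $\Omega_q\subset R_q$, and a single other translate lies on the outer side of $\omega_q$. The image under $f$ of the closure of $R_q\setminus\Omega_q$ meets only blocks below $\mathsf T_q$.
\end{lem}

\begin{proof}
Start with a compact polyhedral fundamental domain $R$ whose interior is connected and contains $\Omega_1$. By \eqref{cofinal}, some $\mathsf T_q$ lies above all blocks met by $f(R)$. The preimage of the handlebody is connected. Inside it, join the interior of $R$ to $\delta_q$ by a thin tube that projects injectively to $Y$. Remove from $R$ all translates of the tube and of $\Omega_1$. Then add the tube and $\Omega_q$, and call the result $R_q$.
\end{proof}

Let $S^+$ be the union of the frontiers of the $R_q$, and let $S$ be $S^+$ without the windows. Let $R_q^\flat$ be $R_q$ with the identifications in $\Omega_q$ undone, and put $L_q'=\partial R_q\setminus\omega_q$. All choices below are $Q$-equivariant.

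Triangulate $\tilde Y$ by embedded simplices so that the copies of $\fB$, with their given triangulation, and the $\Omega_q$, $\delta_q$, $R_q$ are subcomplexes. A proper $4$-colouring of a subcomplex of a simplicial complex of dimension at most $3$ extends after a subdivision which leaves the subcomplex unchanged \cite[Theorem~3.1]{IKN}. Applying this to one simplex at a time, we extend the colouring of $\fB$. In doing so we give each original triangle of $S$ interior vertices of all four colours. The open simplices of $S$ in the resulting triangulation are called \emph{strata}.

An edge is \emph{pure} if its colours are $\{0,1\}$ or $\{2,3\}$. To \emph{lengthen} a pure edge $e$ is to subdivide it into a path $e(0),\dots,e(11)$ with alternating colours, where $e(0)$ has even colour. Simplices containing $e$ are subdivided as joins.

\begin{lem}\label{triang}
There is a further coloured subdivision $\tilde L$ of $\tilde Y$ with the following properties.
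\begin{enumerate}
\item Each closed stratum forms a thin pair with its boundary.
\item On $R_q^\flat$, it is obtained from a \emph{coarse} triangulation containing $\fB$ by lengthening all pure edges of the subcomplex $A_q$ of simplices disjoint from $L_q'$. The pair $(R_q^\flat,L_q')$ is thin both before and after lengthening.
\item In the coarse triangulation, $A_q$ is a connected union of tetrahedra in which all vertices and edges have connected links. Each edge from $L_q'$ to an interior vertex of $R_q$ lies in a tetrahedron with three vertices in $A_q$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the antiprism subdivision (see \cite{ABJ}) relative to a subcomplex $\mathfrak S$. Its new vertices are the pairs $(\Delta,i)$, of colour $i$, with $\Delta\notin\mathfrak S$ and $i\in\col\Delta$. Its simplices are
\[
\tau*\{(\Delta_1,i_1),\dots,(\Delta_k,i_k)\},\qquad\tau\subset\Delta_1\subseteq\dots\subseteq\Delta_k,
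\]
where $\tau\in\mathfrak S$ may be empty, all colours are distinct, and $i_l\notin\col\Delta_j$ when $\Delta_j\subsetneq\Delta_l$. The new vertices span a flag simplicial complex, and $\mathfrak S$ becomes full.

Suppose that $(\mathfrak S,L')$ is thin and that $\mathfrak S$ is already full. Then the subdivided complex forms a thin pair with $L'$. Indeed, if $\sigma$ has new vertices, then $\tau(\sigma)$ is the face of $\Delta_1\cap L'$ whose colours do not occur in $\sigma$, and this gives \eqref{thin}. The vertices of $\mathfrak S$ in a clique with new vertices all lie in $\Delta_1$, and this gives the flag condition. So two subdivisions relative to $\mathfrak S$ produce a thin pair whenever $(\mathfrak S,L')$ is thin. Thinness also passes to full subcomplexes, and is preserved by lengthening an edge disjoint from $L'$.

For $d=0,1,2$ in turn, subdivide twice relative to the copies of $\fB$ and the strata of dimension at most $d$. This gives (1), and $S$ is not changed again. The union of $S^+$ and the copies of $\fB$ is now full. Let $\fN_q\subset\Omega_q$ be the full subcomplex of $R_q^\flat$ spanned by the vertices of $\omega_q$ and their neighbours. It contains $\fB$ and is thin relative to its intersection with $S$.

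Next lengthen the pure edges that lie in a window, endpoints included. Then subdivide twice relative to $S^+\cup\bigcup\fN_q$. On the inner side of $\omega_q$ this changes no simplex that meets $\omega_q$. Finally lengthen the remaining pure edges of the $A_q$. This gives (2).

The connected manifold $R_q^\flat\setminus L_q'$ retracts onto $A_q$. The link of $\sigma$ in $A_q$ is obtained from a sphere, or from a disc if $\sigma\subset\omega_q$, by deleting the vertices of the simplex $\tau(\sigma)$. In the case of a disc, $\tau(\sigma)$ lies in its boundary, by fullness. So this link is non-empty for $\dim\sigma\leq2$ and connected for $\dim\sigma\leq1$. The link of an edge as in (3) is a cycle of length at least $4$. Its vertices in $L_q'$ span at most an edge, so it contains an edge of $A_q$.
\end{proof}

Each coarse triangle of $A_q$ has the form $e*z$, and each coarse tetrahedron has the form $e*e'$, with $e,e'$ pure. Put $e_0=am_2$ and $e_1=am_1$. Choose a rooted spanning tree of the adjacency graph of the coarse tetrahedra of $A_q$, beginning as follows. The root is $e_0*bn_4$, regarded as entered through the triangle $e_0*b$. From it pass to $e_1*bn_4$, and on through the other five tetrahedra $e_1*e'$ of $\fB$. From each of these five pass to $e_0*e'$.

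The drilled edges $xy$ are the following, with their vertices in the order shown:
\begin{enumerate}
\item[(D1)] the edge $ba$ and, for $1\leq i\leq10$, the edge $b'e_0(i)$ if $i$ is odd and $b''e_0(i)$ if $i$ is even;
\item[(D2)] the edge $e(3)z$, for each triangle $e*z$ of $A_q$ not in the window, except $e_0*b'$ and $e_0*b''$;
\item[(D3)] for each tetrahedron $e*e'$ of $A_q$ entered through a triangle containing $e$, and $1\leq j\leq10$, the edge $e(6)e'(j)$ if $j$ is odd and $e(8)e'(j)$ if $j$ is even.
\end{enumerate}
The link of each is a $4$-cycle with at most one vertex in $L_q'$. We let $y^\pm$ be the two vertices of the link that are joined to $y$ by pure edges. Two edges $e(i)e'(j)$ and $e(i')e'(j')$ lie in a common simplex only if $|i-i'|\leq1$ and $|j-j'|\leq1$. So no two drilled edges do; for (D1) this uses the choice of the tree.

Let $L$ be the induced triangulation of $Y$. Glue $W_v$ to the link of the vertex $v$ in $C(L)^\circ$, for each $v\in V$. This gives a closed PL $4$-manifold. For each drilled edge $xy$, the centres of the $xy$-squares sweep out a $2$-torus with a product neighbourhood, and these tori are disjoint. Fix $n\geq n_0(3)$. Remove the neighbourhoods and glue them back so as to kill $\ell\mu^{-n}$. We call the resulting closed manifold $M$.

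The $Q$-covers of the $W_v$ and $C(\tilde L)^\circ$ fit together, and the neighbourhoods lift. So we get a $Q$-cover $\tilde M$ of $M$, and the map $K\to Q$ factors through $\pi_1(M)$.

\subsection{The fundamental group and asphericity}

\begin{prop}\label{onto}
The homomorphism $K\to\pi_1(M)$ is onto.
\end{prop}

\begin{proof}
Let $\bar K$ be its image. We work in the universal cover $\hat Y$ of $Y$, with a base point in a lift of $\Omega$. A vertex $x$ of $\hat Y$ of colour $i$ defines a path $\eta_v(x)$ from the base point of $W_v$ to that of $W_{v+i}$: go to $x$ in $Y$, follow the edge of $C(L)$ labelled $x$, and return in $Y$. For $k\in\pi_1(Y)$, with image $k_v$ in $\pi_1(W_v)$, we have
\begin{equation}\label{deck}
\eta_v(kx)=k_v\,\eta_v(x)\,k_{v+i}^{-1}.
\end{equation}
For vertices of equal colour, write $x\sim x'$ if $\bar K\eta_\emptyset(x)=\bar K\eta_\emptyset(x')$. Call an edge $xy$ with colours $i,j$ \emph{known} if
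\[
\bar K\,\eta_\emptyset(x)\,\eta_{\{i\}}(y)=\bar K\,\eta_\emptyset(y)\,\eta_{\{j\}}(x).
\]
Both notions are invariant under $\pi_1(Y)$. Undrilled edges are known, and we have two rules.
\begin{enumerate}
\item[(i)] If $x\sim x'$, $y\sim y'$ and three of the edges $xy,x'y,xy',x'y'$ are known, then so is the fourth. Indeed, the left hand side above then depends only on the choice of $y$ or $y'$, and the right hand side only on the choice of $x$ or $x'$.
\item[(ii)] If a drilled edge $xy$ is known, then $y^-\sim y^+$. Indeed $\mu\in\bar K$, and so $\ell=\mu^n\in\bar K$.
\end{enumerate}

\emph{The start.} As $\gamma_k$ is trivial in $W_{\{i(k)\}}$, formula \eqref{deck} gives $a\sim a'$ and $b\sim b'\sim b''$. By (i), $ba$ is known. Let $e_0(-1)=e_1(1)$ be the other neighbour of $a=e_0(0)$ on the path. Then $e_0(-1)\sim e_0(1)$ by (ii). Now let $i=1,\dots,10$ in turn. Rule (i), applied to $e_0(i)\sim e_0(i-2)$ and $b'\sim b''$, shows that the edge (D1) at $e_0(i)$ is known. Hence $e_0(i-1)\sim e_0(i+1)$. So vertices of equal colour on $e_0$ are equivalent.

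\emph{The tetrahedra.} Call a coarse tetrahedron \emph{complete} if its vertices of equal colour in $\tilde L$ are equivalent and all its edges in $\tilde L$ are known. We show along each lift of the tree that all tetrahedra are complete.

Let $e*e'$ be entered through $e*z_0$. Write $e'=(z_0,\dots,z_{11})$, and let $z_{-1}$ be the pure neighbour of $z_0$ on the other side of this triangle. By \emph{row $j$} we mean the set of edges from $z_j$ to $e$. Vertices of equal colour on $e$ are equivalent, and rows $-1$ and $0$ are known. For a tetrahedron other than the root this holds because its parent is complete. For the root, row $-1$ is undrilled, and $e_0(3)b$ is known by (i), using $e_0(1)$ and $b''$.

By (D2) and (ii), $z_1\sim z_{-1}$. Each row $j\geq1$ has at most three drilled edges, so it has undrilled edges of both colour types. If $z_j\sim z_{j-2}$ and row $j-2$ is known, then row $j$ is known by (i). For $j\leq10$, (D3) and (ii) then give $z_{j+1}\sim z_{j-1}$. So $e*e'$ is complete.

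\emph{All vertices.} All drilled edges are now known. By (D2), the two coarse vertices opposite an interior triangle of a lift of $A_q$ are equivalent, even if one of them lies in the frontier. For the two excluded triangles, use $e_1*b'$ and $e_1*b''$, which have the same opposite vertices. By Lemma~\ref{triang}(3), vertices of equal colour are therefore equivalent throughout the closure of each component of $\hat Y$ minus the preimage of $S^+$. One can pass from any such component to any other by crossing original triangles of $S$, since a window can be bypassed near its boundary. These triangles contain all four colours. So all vertices of $\hat Y$ of a given colour are equivalent.

\emph{All sheets.} We show by induction on $|v|$ that there is a path $\xi_v$ from $W_\emptyset$ to $W_v$ such that
\[
\bar K\xi_{v-i}\,\eta_{v-i}(x)=\bar K\xi_v\ \text{ for all $x$ of colour $i\in v$},\qquad\bar K\xi_v\,\pi_1(W_v)=\bar K\xi_v .
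\]
Take $\xi_\emptyset$ constant. For $|v|=1$ the first identity has just been proved. For $|v|\geq2$, the graph spanned by the vertices with colours in $v$ is connected. The coset on the left is the same at both ends of an undrilled edge, by the corresponding square. It is also the same at both ends of a drilled edge. For $|v|=2$ this holds because the edge is known, and for $|v|\geq3$ we can go round it through a vertex of its link. The second identity follows from the first by \eqref{deck}, as $\pi_1(Y)$ maps onto $\pi_1(W_v)$.

The paths $\eta_v(x)$ and the groups $\pi_1(W_v)$ generate the fundamental groupoid of $M$ on the sixteen base points. So $\bar Kg=\bar K$ for every $g\in\pi_1(M)$.
\end{proof}

\begin{prop}\label{asph}
The manifold $M$ is aspherical.
\end{prop}

\begin{proof}
Let $\tilde L^-$ be $\tilde L$ without the simplices containing a drilled edge. Up to homotopy, $\tilde M$ is obtained by attaching $C(\tilde L^-)^\circ$ to the sixteen complexes $\tilde X_v$ using $f$, and then attaching one $D^2\times T^2$ for each drilled edge. We divide this space into pieces of three kinds:
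\begin{itemize}
\item a block $\Gamma$, $\mathsf F_q$ or $\mathsf E_{q\ang s}$, taken in all sixteen $\tilde X_v$;
\item the cubes belonging to the open simplices in one stratum;
\item a \emph{region}: the sixteen copies of $\mathsf T_q$, the cubes belonging to $R_q\setminus L_q'$, and the fillings for the drilled edges in $R_q$.
\end{itemize}
We extend the order on blocks, with the region in the place of $\mathsf T_q$. A stratum lies above the strata in its boundary and above the blocks that its closure meets under $f$. It lies below the regions whose frontier contains it. By Lemma~\ref{regions} this creates no cycle. If $R_q$ lies on the outer side of $\omega_{q'}$, then $\mathsf T_{q'}<\mathsf T_q$, again by Lemma~\ref{regions}. So each piece is attached to lower pieces only.

A \emph{truncated region} consists of the copies of $\mathsf T_q$ and the cubes belonging to $\fN_q\setminus S$, without fillings. It is attached only to $\Gamma$ and to the strata in $\partial\delta_q$, which in turn need only $\Gamma$. Given a compact set, take the regions and strata that it meets and the strata in their closures. Add truncated blocks as in Theorem~\ref{complex}, and add truncated regions, with their strata, for any further windows and tori that are needed. We obtain a subcomplex made of the copies of $\Gamma$ and finitely many other pieces, possibly truncated. It suffices to attach these in increasing order and to check that each step keeps the space $Z$ built so far aspherical.

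For a truncated block this is Lemma~\ref{blocks}. For a stratum it follows from Lemmas~\ref{triang}, \ref{collapse} and~\ref{fill}.

For a region, first add the tori, and attach the cubes of $R_q^\flat$ instead of those of $R_q$. On the ball $\Omega$, the map $f$ is null-homotopic relative to $\delta$. By Lemma~\ref{collapse} the result is therefore homotopy equivalent to $Z\cup\hat C^\circ$ with the tori wedged on.

It remains to identify the edges labelled $a'$ with those labelled $a$, and likewise for $b'$, $b''$ and $b$. Consider the $k$-th identification, between the sheets $v$ and $v+i(k)$, where $i(k)\notin v$. Since $\gamma_k$ is trivial in the second sheet, this identification sets the loop formed by the two edges equal to $\gamma_k^{\pm1}$ in the $k$-th torus of sheet $v$. Up to homotopy, it glues that torus along $\gamma_k$ to a closed path of length two in $\hat C$. Each torus is used at most once. Add these tori to $\hat C$, each divided into two squares, and add the unused ones to $Z$. Each new vertex of a link is adjacent only to two non-adjacent vertices of equal colour. So the links are still flag, and the family of $3$-tori is still isolated. Lemma~\ref{fill} shows that the filled space is aspherical. The same argument, without fillings, applies to a truncated region.
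\end{proof}

\begin{thm}\label{main}
\begin{enumerate}
\item There is a closed aspherical smooth $4$-manifold $M$ with $H_1(M)=\Z/70$ such that $\pi_1(M)$ contains a non-abelian free group and all loops in the homology class $1$ are freely homotopic.
\item The $70$-fold cyclic cover $M'$ of $M$ has a periodic diffeomorphism with Reidemeister number $1$.
\item For every $n\geq4$ there is a closed aspherical smooth $n$-manifold whose fundamental group contains a non-abelian free group and does not have the $R_\infty$ property.
\end{enumerate}
\end{thm}

\begin{proof}
The manifold $M$ is aspherical by Proposition~\ref{asph}, and every PL $4$-manifold can be smoothed. By Proposition~\ref{onto} we have surjections $K\to\pi_1(M)\to Q$. The second shows that $\pi_1(M)$ contains a non-abelian free group. The first shows, by Proposition~\ref{coset}, that $\varepsilon^{-1}(1)$ is a single conjugacy class of $\pi_1(M)$. In particular $\varepsilon$ is the abelianisation map. This proves (1), and (2) follows as explained in the introduction.

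For (3) take $M'\times T^{n-4}$. Reidemeister numbers are multiplicative for product automorphisms, and $-\mathrm{id}$ has Reidemeister number $2^{n-4}$ on $\Z^{n-4}$.
\end{proof}

\begin{rem}
For $n\geq6$ we can again achieve Reidemeister number $1$, by using the companion matrix of $x^{n-4}-x-1$ on the torus. Our automorphism of $\pi_1(M')$ fixes $s^{70}$, which has infinite order. An automorphism of a finitely generated residually finite group with infinitely many fixed points has infinite Reidemeister number \cite{J}. So these groups are not residually finite, and we make no claim about the conjecture of Fel'shtyn and Troitsky \cite{FT} on residually finite groups.
\end{rem}

\end{document}
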